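\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\CA}{\mathcal A}
\newcommand{\CM}{\mathcal M}
\newcommand{\CX}{\mathcal X}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\MT}{\mathbb M}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\D}{\mathrm D}
\newcommand{\E}{\mathrm E}
\newcommand{\qo}{\preccurlyeq}
\newcommand{\rest}[1]{{\upharpoonright}_{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ISP}{\mathsf{ISP}}
\DeclareMathOperator{\HSP}{\mathsf{HSP}}
\DeclareMathOperator{\IScP}{\mathsf{IS}_{\mathrm c}\mathsf P^{+}}
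\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dual categories of lattice-based algebras]{Extending Priestley: the dual categories of lattice-based algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finitely generated quasivariety of lattice-based algebras has a full natural duality, but axioms for the dual category have had to be found afresh in each example. We give one description that covers every full duality, single-sorted or multi-sorted, based on finite algebras with a near-unanimity term. The dual category is axiomatised by universal Horn sentences together with Priestley's separation axiom for each compatible quasi-order. Finitely many Horn sentences suffice when the alter ego has finite type.

We use this description to determine when the dual category is standard, when it is first-order axiomatisable, which alter egos yield full dualities, and when every full duality is strong. All of the criteria are decidable. In particular, the dual of a finitely generated variety of lattice-based algebras is first-order axiomatisable if and only if the variety is congruence $n$-permutable for some~$n$.
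\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We solve the axiomatisation problem for the natural duals of finitely generated quasivarieties of lattice-based algebras. A topological structure lies in the dual category precisely when it satisfies the universal Horn sentences true in the alter ego and each of finitely many quasi-orders on it satisfies Priestley's separation axiom. From this we derive finite criteria that settle three further questions: when the separation axioms can be dispensed with, which alter egos yield full dualities, and when every full duality is strong.

The only feature of lattices that we use is the presence of a near-unanimity term. By a theorem of Davey, Heindorf and McKenzie~\cite{DHM}, our results therefore apply to every dualisable finite algebra in a congruence-distributive variety.

Our starting point is the work of Craig, Davey and Haviar~\cite{CDH} on the prioritised default bilattices $\mathbf J_n$. They constructed dualities for the quasivariety and the variety generated by $\mathbf J_n$ and singled out the axiomatisation of the dual categories as a next step. Their sequel~\cite{CDH2} treats the variety. This is the usual pattern. General theory supplies a dual category, presented as the class of closed substructures of powers of a finite structure~\cite{CD}, and an intrinsic description is then found by an argument special to the example.

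Some history explains the difficulty. Clark, Davey, Haviar, Pitkethly and Talukder~\cite{CDHPT} called a dual category \emph{standard} if it consists of all Boolean topological models of a set of universal Horn sentences, and asked when this happens. It does not happen for Priestley duality~\cite{Pri}, since Stralka~\cite{Str} found a closed order on the Cantor set that is not determined by its clopen up-sets. Clark, Davey, Jackson and Pitkethly~\cite{CDJP} showed that no first-order sentences will serve in this case. We prove that, in the presence of a near-unanimity term, Stralka's phenomenon is the only thing that can go wrong.

Axiomatisation is closely tied to the distinction between full and strong dualities. Davey, Haviar and Willard~\cite{DHW} found an alter ego of the three-element bounded lattice that yields a full duality at the finite level but not a full duality. Clark, Davey and Willard~\cite{CDW} found a full duality that is not strong, while Davey, Haviar and Niven~\cite{DHN} gave conditions under which no such duality exists. Davey, Pitkethly and Willard characterised fullness at the finite level~\cite{DPW1}, and showed that it implies fullness whenever the algebra has a standard full duality, as quasi-primal algebras do~\cite{DPW2}. Our criteria are necessary and sufficient and make no assumption of standardness.

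The main task is to construct enough continuous morphisms on a given structure. Each finite clopen partition of the structure gives a finite constraint satisfaction problem, and we need one of these problems to be solvable. If none is, then a theorem of Barto, Kozik and Willard~\cite{BKW} provides obstructions of bounded pathwidth. These are chains of unbounded length with a small error at each link. Simon's factorisation forest theorem~\cite{Sim} reduces the removal of the errors to the case of a single transitive relation, which is the case that Priestley's axiom controls.

Section~\ref{sec:prelim} contains the background. The main theorems are stated and illustrated in Sections~\ref{sec:axioms} and~\ref{sec:full}. In Section~\ref{sec:qo} we prove the facts about quasi-orders on which the rest depends. The axiomatisation is established in Sections~\ref{sec:sep} and~\ref{sec:horn}, and the criteria are derived from it in Sections~\ref{sec:stdproof} and~\ref{sec:fullproof}.

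\section{Natural dualities and Boolean models}\label{sec:prelim}

We follow Clark and Davey~\cite{CD}, whose Chapter~7 covers the multi-sorted theory. Throughout, $\CM$ is a finite non-empty set of finite algebras of the same signature, called the \emph{sorts}. Their universes are pairwise disjoint, with union $M$, and $\CA=\ISP(\CM)$. We assume that there is a term $\nu$ of arity $k+1$, with $k\ge2$, that is a \emph{near-unanimity} term on each sort:
\[
\nu(y,x,\dots,x)=\nu(x,y,x,\dots,x)=\dots=\nu(x,\dots,x,y)=x.
\]
For lattice-based algebras we may take $k=2$.

A \emph{compatible relation} is a non-empty subuniverse $r$ of a finite product of sorts. We also regard $r$ as an algebra, with projections $\rho_1,\rho_2,\dots$. A \emph{compatible quasi-order on $\B$}, where $\B$ is a subalgebra of a sort, is a reflexive and transitive subuniverse $\qo$ of $\B^2$. There are only finitely many of these. We often use the Baker--Pixley Theorem~\cite{BP}: a tuple belongs to a compatible relation $r$ if it agrees with some member of $r$ on each set of at most $k$ coordinates.

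An \emph{alter ego} $\MT$ is the discrete multi-sorted space $M$ equipped with compatible relations, operations and partial operations. It has \emph{finite type} if there are finitely many of them. Substructures are closed under the operations and partial operations, and embeddings reflect the relations and the domains of the partial operations. The empty structure is allowed when there are no nullary operations.

Let $\CX=\IScP(\MT)$. For $\A\in\CA$, the homomorphisms from $\A$ to the sorts form a structure $\D(\A)\in\CX$. For $\X\in\CX$, the continuous structure-preserving maps $\X\to\MT$ form an algebra $\E(\X)\in\CA$. The evaluation maps $e_\A\colon\A\to\E\D(\A)$ and $\varepsilon_\X\colon\X\to\D\E(\X)$ are embeddings. The alter ego yields a \emph{full duality} if they are all isomorphisms, and a \emph{full duality at the finite level} if this holds for finite $\A$ and~$\X$. A full duality is \emph{strong} if $\MT$ is injective in $\CX$. Under our assumption on $\CM$, some alter ego of finite type yields a strong duality~\cite[Theorem~7.1.2]{CD}.

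The following observation is well known.

\begin{lem}\label{lem:test}
If $e_r$ is an isomorphism for each compatible relation $r$ of arity at most $k$, then $e_\A$ is an isomorphism for each finite $\A\in\CA$.
\end{lem}

\begin{proof}
Let $\alpha\in\E\D(\A)$. Any $k$ points of $\D(\A)$ define a surjection $u\colon\A\to r$ onto a compatible relation. Since $\alpha\circ\D(u)$ is an evaluation, $\alpha$ agrees with an evaluation at these points. Now apply the Baker--Pixley Theorem.
\end{proof}

A \emph{model} is a structure that embeds into a non-zero power of $\MT$ when topology is ignored. Equivalently, it satisfies all universal Horn sentences true in $\MT$, where an atomic formula asserts in particular that its terms are defined; see~\cite{CDHPT}. A model generated by $m$ points embeds into a power with exponent at most $|M|^m$, since two coordinates that agree on the generators agree everywhere. It is therefore finite and belongs to $\CX$.

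A \emph{Boolean structure} is a structure of the type of $\MT$ with a compact, totally disconnected Hausdorff topology in which the sorts are clopen and all relations and graphs of (partial) operations are closed. A \emph{Boolean model} is a Boolean structure that is a model. Every member of $\CX$ is a Boolean model, and $\CX$ is \emph{standard} if the converse holds.

\begin{df}
A \emph{solution} of a structure $\X$ is a structure-preserving map $\alpha\colon\X\to\MT$, not necessarily continuous. For a model $\X$, a tuple $\bar x\in X^n$ and a relation $r\subseteq M^n$, define
\[
R_\X(\bar x)=\{\,\alpha(\bar x)\mid \alpha\text{ is a solution of }\X\,\},
\qquad
r^\X=\{\,\bar x\in X^n\mid R_\X(\bar x)\subseteq r\,\}.
\]
\end{df}

Each $R_\X(\bar x)$ is a compatible relation. If $r$ is in the type of $\MT$, then $r^\X$ is its given interpretation. Otherwise, part~(1) of the next lemma shows how to read off $r^\X$ from the structure of $\X$.

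\begin{lem}\label{lem:derived}
Assume that $\MT$ yields a full duality at the finite level. Let $\X$ be a model and let $r$ be a compatible relation.
\begin{enumerate}[\normalfont(1)]
\item We have $\bar x\in r^\X$ if and only if there is a structure-preserving map $\varphi\colon\D(r)\to\X$ with $\varphi(\rho_i)=x_i$ for all $i$.
\item For $\bar x\in r^\X$ and $g\in\D(r)$, there is a unique point $g^\X(\bar x)\in X$ such that $\alpha(g^\X(\bar x))=g(\alpha(\bar x))$ for all solutions $\alpha$.
\item If $\X$ is a Boolean model, then $r^\X$ is closed and each $g^\X$ is continuous.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $\varphi$ exists and let $\alpha$ be a solution. Then $\alpha\circ\varphi$ is evaluation at some $\bar a\in r$, so $\alpha(\bar x)=\bar a$ and $\alpha(\varphi(g))=g(\bar a)$. Thus $\bar x\in r^\X$, and $\varphi(g)$ has the property in~(2). Uniqueness holds because solutions separate points.

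Conversely, let $\bar x\in r^\X$. As $\X$ is the directed union of its finite substructures and $M^X$ is compact, $R_\Y(\bar x)=R_\X(\bar x)$ for some finite substructure $\Y$. Evaluation at $\bar x$ is then a homomorphism $u\colon\E(\Y)\to r$, and we take $\varphi=\varepsilon_\Y^{-1}\circ\D(u)$.

For (3), the structure-preserving maps $\D(r)\to\X$ form a closed subset of a finite power of $X$, and $r^\X$ is a projection of this set. Applying this to the graph of $g$ shows that $g^\X$ has a closed graph.
\end{proof}

\section{An axiomatisation of the dual category}\label{sec:axioms}

Here we state the axiomatisation and the criterion for standardness. The proofs occupy Sections~\ref{sec:sep} to~\ref{sec:stdproof}.

A quasi-order $\le$ on a Boolean space is \emph{Priestley} if, whenever $x\nleqslant y$, some clopen up-set contains $x$ but not $y$. If $\qo$ is a compatible quasi-order on $\B$, then $\qo^\X$ is a quasi-order on the subspace $B^\X$ of a Boolean model $\X$. We call $\X$ \emph{separated} if all of these quasi-orders are Priestley.

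\begin{thm}\label{thm:axioms}
Assume that $\MT$ yields a full duality at the finite level.
\begin{enumerate}[\normalfont(1)]
\item A Boolean structure is isomorphic to $\D(\A)$, for some $\A\in\CA$, if and only if it is a separated Boolean model. In particular, if $\MT$ yields a full duality, then $\CX$ is the class of separated Boolean models.
\item If $\MT$ has finite type, then the class of models is axiomatised by finitely many universal Horn sentences.
\end{enumerate}
\end{thm}

Notice that each separation axiom concerns a binary relation within a single sort, however many sorts there are and however large $k$ is.

For congruences $\delta\subseteq\theta$ on an algebra $\B$, let $\B[\delta,\theta]$ be the subalgebra of $\B/\delta\times\B$ with universe $\{\,(a/\delta,b)\mid(a,b)\in\theta\,\}$.

\begin{thm}\label{thm:standard}
Assume that $\MT$ yields a full duality. The following are equivalent:
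\begin{enumerate}[\normalfont(i)]
\item $\CX$ is standard;
\item $\CX$ is the class of Boolean structures satisfying some set of first-order sentences;
\item whether a Boolean structure belongs to $\CX$ depends only on its underlying structure, and not on its topology;
\item every subalgebra $\B$ of a sort satisfies
\begin{enumerate}[\normalfont(a)]
\item each compatible quasi-order on $\B$ is symmetric, and
\item $\B[\delta,\theta]\in\CA$ whenever $\theta$ covers $\delta$ in $\Con(\B)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:variety}
Assume that $\CA$ is a variety and that $\MT$ yields a full duality. Then $\CX$ is standard, or equivalently first-order axiomatisable, if and only if $\CA$ is congruence $n$-permutable for some $n$.
\end{cor}

\begin{eg}
A standard dual does not force $\CA$ to be a variety. Let $\CM$ be any finite set of finite algebras in a discriminator variety. Condition (a) holds since there is a Mal'cev term. Each $\B$ is a direct product of simple algebras, and each $\B[\delta,\theta]$ in (b) is the product of $\B$ with one of these factors, so it embeds into $\B^2$. Hence every full duality based on $\CM$ is standard.

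Condition (b) cannot be omitted. Let $\B$ be the three-element Heyting chain with its middle element named by a constant, let $\CM=\{\B\}$, and let $\delta$ be the congruence with two blocks. The only homomorphism from $\B[\delta,B^2]=\B/\delta\times\B$ to $\B$ is the second projection. So (a) holds and (b) fails.
\end{eg}

\begin{eg}[Default bilattices]
We use the notation of~\cite{CDH}. The algebra $\mathbf J_n$ has no proper subalgebras. By \cite[Theorem~7.2]{CDH}, its meet-irreducible compatible binary relations are the quasi-orders $S_{n,0},\dots,S_{n,n}$, the relations $R_{n,i,j}$ with $i<j<n$, and their converses.

Suppose that a compatible quasi-order $\qo$ is contained in $R_{n,i,j}$. It omits $(\boldsymbol f_i,\boldsymbol f_{j+1})$, so it omits $(\boldsymbol f_l,\boldsymbol f_{l+1})$ for some $l$ with $i\le l\le j$. By \cite[Theorem~6.8]{CDH}, we get ${\qo}\subseteq S_{n,l}\subseteq R_{n,i,j}$. Hence every compatible quasi-order is an intersection of relations $S_{n,l}$ and their converses. Intersections and converses of Priestley quasi-orders are Priestley. So, for every full duality based on $\mathbf J_n$, a Boolean model $\X$ is in the dual category if and only if $S_{n,0}^\X,\dots,S_{n,n}^\X$ are Priestley.

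Now consider the multi-sorted duality for $\HSP(\mathbf J_n)$ in \cite[Theorem~5.1]{CDH}. By \cite[Theorem~9.1]{CDH}, the compatible binary relations on a sort are intersections of its order, the inverse image of $\le^0$, and their converses. Thus a Boolean model is in the dual category if and only if each of its sorts is a Priestley space. By Theorem~\ref{thm:standard}, none of these categories is first-order axiomatisable.
\end{eg}

\section{A description of the full dualities}\label{sec:full}

The results of this section are proved in Section~\ref{sec:fullproof}. The first says exactly when a full duality at the finite level is a full duality.

\begin{thm}\label{thm:full}
An alter ego $\MT$ yields a full duality if and only if it yields a full duality at the finite level and satisfies the following condition:
\begin{enumerate}
\item[\normalfont(G)] for each compatible quasi-order $\qo$ on a subalgebra $\B$ of a sort, the structure $\D(\qo)$ is generated by $\{\,g\circ\rho_i\mid g\in\D(\B),\ i\in\{1,2\}\,\}$.
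\end{enumerate}
\end{thm}

\begin{df}
A subalgebra $\C_0$ of a finite algebra $\C\in\CA$ is \emph{dense} if the following conditions hold.
\begin{enumerate}
\item[(D1)] Let $\qo$ be a compatible quasi-order on $\B$ and let $u,v\colon\C\to\B$ be homomorphisms. If $u(c)\qo v(c)$ for all $c\in C_0$, then $u(c)\qo v(c)$ for all $c\in C$.
\item[(D2)] Let $r$ be a compatible relation of arity at most $k$ and let $w\colon\C_0\to r$ be a homomorphism. If $g\circ w$ extends to $\C$ for every $g\in\D(r)$, then $w$ extends to a homomorphism $\C\to r$.
\end{enumerate}
\end{df}

\begin{thm}\label{thm:strong}
Every full duality based on $\CM$ is strong if and only if no compatible $k$-ary relation has a proper dense subalgebra.
\end{thm}

\begin{cor}\label{cor:decide}
Given $\CM$, of finite signature, and the term $\nu$, one can decide whether its full dualities are standard, whether a given alter ego of finite type yields a full duality, and whether every full duality based on $\CM$ is strong.
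\end{cor}

\begin{eg}
Let $\CM$ consist of any non-trivial finite bounded distributive lattice. If $\C_0$ is a proper subalgebra of a finite $\C\in\CA$, then the Baker--Pixley Theorem gives homomorphisms $u,v$ to the two-element subalgebra such that $u\le v$ holds on $C_0$ but not on $C$. So (D1) fails, and we recover the theorem from~\cite{DHN} that every full duality based on such a lattice is strong.
\end{eg}

\section{Quasi-orders on subdirect products and on Boolean spaces}\label{sec:qo}

The first lemma explains why only quasi-orders within one sort occur in our theorems. It also follows from the work of Gyenizse and Mar\'oti~\cite{GM} on distributivity of quasi-order lattices. We give a direct proof.

\begin{lem}\label{lem:product}
Let $\B$ be a subdirect product of subalgebras $\B_1,\dots,\B_n$ of sorts, and let $\qo$ be a reflexive, transitive subuniverse of $\B^2$. Let $\qo_i$ be the transitive closure of its projection to $B_i$. Then $\qo_i$ is a compatible quasi-order on $\B_i$ and, for $b,c\in B$,
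\[
b\qo c\iff b_i\qo_i c_i\text{ for all }i.
\]
\end{lem}

\begin{proof}
The transitive closure of a reflexive compatible relation is compatible. By induction, it is enough to prove the equivalence for two factors, provided that these are allowed to be any finite members of $\CA$.

Write $b\sqsubseteq c$ for the right-hand side. This is a quasi-order on $B$ that contains $\qo$ and is preserved by $\nu$. An \emph{$i$-path} is a sequence in $B$ in which each step either belongs to $\qo$ or leaves coordinate $i$ unchanged. Assume that $b\sqsubseteq c$. For each $i$ there is then an $i$-path from $b$ to $c$. Apply to it the maps
\[
v\mapsto\nu(\underbrace{c,\dots,c}_{j},v,b,\dots,b),\qquad j=0,\dots,k,
\]
and concatenate the results. We obtain an $i$-path from $b$ to $c$ that, by near unanimity, lies in the interval $[b,c]=\{\,u\mid b\sqsubseteq u\sqsubseteq c\,\}$. If $b_2=c_2$, then the new path has constant second coordinate. Taking $i=1$, we deduce that
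\[
b\sqsubseteq c\ \text{ and }\ b_2=c_2\implies b\qo c.\tag{$*$}
\]

We now prove that $b\sqsubseteq c$ implies $b\qo c$ by induction on the size of $[b,c]$. Choose a $2$-path from $b$ to $c$ within $[b,c]$. By $(*)$, each of its steps that belongs to $\sqsubseteq$ belongs to $\qo$. If $c\sqsubseteq b$, this applies to every step and we are done.

Assume that $c\not\sqsubseteq b$, and choose a step $(u,u')$ with $u\sqsubseteq b$ and $u'\not\sqsubseteq b$. Then $u\sqsubseteq b\sqsubseteq u'$, so $u\qo u'$. The interval $[b,u]$ omits $c$ and the interval $[u',c]$ omits $b$. By induction, $b\qo u\qo u'\qo c$.
\end{proof}

\begin{cor}\label{cor:kernel}
Let $\B$ be as in Lemma~\ref{lem:product} and let $g\in\D(\B)$. There are congruences $\theta_i$ on $\B_i$ such that $g(b)=g(c)$ if and only if $(b_i,c_i)\in\theta_i$ for all $i$. Moreover, $g$ factors through a projection onto at most $|M|$ coordinates.
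\end{cor}

\begin{proof}
Apply the lemma to $\ker g$, and take a minimal set of the resulting conditions that defines $\ker g$. If these are imposed one at a time, then each increases the number of blocks.
\end{proof}

By a \emph{partition} of a Boolean space we always mean a finite partition into clopen sets. Points in the same block of a partition $\CP$ are \emph{$\CP$-close}. A \emph{$\CP$-chain} from $x$ to $y$ is a sequence of pairs $(u_1,v_1),\dots,(u_t,v_t)$, with $t\ge1$, such that $x$ is $\CP$-close to $u_1$, each $v_i$ with $i<t$ is $\CP$-close to $u_{i+1}$, and $v_t$ is $\CP$-close to $y$. The pairs are the \emph{links} of the chain.

\begin{lem}\label{lem:transitive}
Let $T$ be a closed transitive relation on a Boolean space $Z$ whose restriction to $Z_0=\{\,z\mid(z,z)\in T\,\}$ is Priestley. If for every partition $\CP$ there is a $\CP$-chain from $x$ to $y$ with links in $T$, then $(x,y)\in T$.
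\end{lem}

\begin{proof}
Let $\le$ be the reflexive closure of $T$. A \emph{cut} will mean a pair $(F,G)$ of disjoint sets, where $F$ is a closed up-set and $G$ is a closed down-set. Suppose that $C_1$ and $C_2$ are closed, that $C_1\cap G=C_2\cap F=\varnothing$, and that no point of $C_1$ is below a point of $C_2$. Then $(F\cup{\uparrow}C_1,\,G\cup{\downarrow}C_2)$ is again a cut; we say that we have \emph{adjoined} $(C_1,C_2)$.

Suppose that $(x,y)\notin T$. Start with the cut $F=\{\,z\mid(x,z)\in T\,\}$, $G={\downarrow}y$, and enlarge it in three stages.

First, by the Priestley property and compactness, there is a clopen up-set $U_0$ of $Z_0$ that contains $F\cap Z_0$ and misses $G$. Adjoin $(U_0,Z_0\setminus U_0)$.

Next, adjoin $(N_1,\varnothing)$, where $N_1$ is a clopen set that contains the current $F$ and misses the current $G$. Then adjoin $(\varnothing,N_2)$, where $N_2$ is a clopen set that contains $G$ and misses the new $F$. Now $Z_0\subseteq N_1\cup N_2$.

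Finally, since $T$ is closed, the compact set $Z\setminus(N_1\cup N_2)$ is covered by finitely many clopen sets $C$ with $C^2\cap T=\varnothing$. Treat these in turn: split $C$ into clopen sets $C_1\supseteq C\cap F$ and $C_2\supseteq C\cap G$, and adjoin $(C_1,C_2)$.

At the end we have $F\cup G=Z$. So $F$ is a clopen up-set that contains all $T$-successors of $x$ and omits $y$. The set $W$ of points all of whose $T$-successors lie in $F$ is open and contains $F\cup\{x\}$. Choose $\CP$ so that $F$ is a union of blocks and the block of $x$ lies in $W$. Every $\CP$-chain from $x$ with links in $T$ then ends in $F$, a contradiction.
\end{proof}

From now on, $S$ is the middle-thirds Cantor set in $[0,1]$. A \emph{gap} is a pair $(s,t)$ in $S$ with $s<t$ and no point of $S$ in between. Distinct gaps have no point in common, and the gaps together with the diagonal form a closed subset of $S^2$. The next lemma is Stralka's argument~\cite{Str}.

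\begin{lem}\label{lem:gaps}
Let $\le$ be a Priestley quasi-order on $Z$ and let $\psi\colon S\to Z$ be continuous. If $\psi(s)\le\psi(t)$ for every gap $(s,t)$, then $\psi(0)\le\psi(1)$.
\end{lem}

\begin{proof}
Suppose that a clopen up-set $U$ contains $\psi(0)$ but not $\psi(1)$. The least $t$ with $\psi(t)\notin U$ is non-zero and is not a limit from the left. So there is a gap $(s,t)$ with $\psi(s)\in U$, a contradiction.
\end{proof}

\section{The proof that every separated Boolean model is a dual}\label{sec:sep}

We need two published theorems. A \emph{path decomposition} of a finite relational structure is a finite sequence of subsets, called \emph{bags}, such that the bags containing any given element form a non-empty interval of the sequence, and each tuple in each relation lies within some bag.

\begin{thm}[Barto, Kozik and Willard~\cite{BKW}]\label{thm:BKW}
Let $\Gamma$ be a finite structure with finitely many relations, all preserved by a near-unanimity operation. There is a number $w$ with the following property. If a finite structure $I$ has no homomorphism to $\Gamma$, then there is a finite structure $O$ that has a homomorphism to $I$, has no homomorphism to $\Gamma$, and has a path decomposition with bags of size at most $w$.
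\end{thm}

\begin{thm}[Simon~\cite{Sim}]\label{thm:Simon}
Let $\CS$ be a finite semigroup and let $W_0$ be the set of one-letter words over $\CS$. Let $W_{h+1}$ consist of the words in $W_h$, the concatenations of two words in $W_h$, and the concatenations of any positive number of words in $W_h$ that all have the same idempotent product. Then some $W_h$ contains every non-empty word over $\CS$.
\end{thm}

For the next two results, assume that $\MT$ yields a full duality at the finite level and fix a non-empty separated Boolean model $\X$. We use only partitions of $X$ that refine the partition into sorts. They induce partitions of $X^m$ coordinatewise, and every partition of $X^m$ is refined by an induced one.

Let $\CS_m$ consist of the empty relation and the compatible relations of arity $2m$, regarded as binary relations on $M^m$. This is a finite semigroup under relational product. For $\sigma,\tau\in\CS_m$, the relation $\sigma^\X$ on $X^m$ is closed, and $\sigma^\X\cdot\tau^\X\subseteq(\sigma\cdot\tau)^\X$. A $\CP$-chain in $X^m$ \emph{follows} the word $\sigma_1\dots\sigma_t$ if it has $t$ links and its $i$th link is in $\sigma_i^\X$.

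\begin{lem}\label{lem:chains}
Let $\sigma\in\CS_m$ and $\bar x,\bar y\in X^m$. If for every $\CP$ there is a $\CP$-chain from $\bar x$ to $\bar y$ that follows a word with product $\sigma$, then $(\bar x,\bar y)\in\sigma^\X$.
\end{lem}

\begin{proof}
Let $K_h(\sigma,\CP)$ be the set of pairs joined by a $\CP$-chain that follows a word in $W_h$ with product $\sigma$. This set is clopen, and it shrinks as $\CP$ is refined. By Theorem~\ref{thm:Simon}, it is enough to prove by induction on $h$ that
\[
\bigcap_{\CP}K_h(\sigma,\CP)\subseteq\sigma^\X\quad\text{for all }\sigma\in\CS_m.
\]
For $h=0$, this holds because $\sigma^\X$ is closed.

Let $(\bar x,\bar y)\in\bigcap_\CP K_{h+1}(\sigma,\CP)$. The partitions are directed by refinement and $\CS_m$ is finite. So we may choose the words to be of the same one of the following kinds for all $\CP$.

\emph{The words lie in $W_h$.} Then the induction hypothesis applies.

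\emph{Each word is a concatenation of two words in $W_h$, with fixed products $\tau$ and $\tau'$.} The sets
\[
\{\,\bar z\mid(\bar x,\bar z)\in K_h(\tau,\CP)\text{ and }(\bar z,\bar y)\in K_h(\tau',\CP)\,\}
\]
are closed, non-empty and directed downwards. They have a common point, so by induction $(\bar x,\bar y)\in\tau^\X\cdot(\tau')^\X\subseteq\sigma^\X$.

\emph{The relation $\sigma$ is idempotent, and each word is a concatenation of words in $W_h$ with product $\sigma$.} Fix $\CP$. The pairs that are $\CP$-close to a pair in $\sigma^\X$ form an open set containing $\sigma^\X$. By induction and compactness, this set contains $K_h(\sigma,\CP')$ for some $\CP'$ refining $\CP$. Cut the given $\CP'$-chain into pieces according to the concatenation, and replace each piece by one link from $\sigma^\X$. The result is a $\CP$-chain from $\bar x$ to $\bar y$ with all links in the closed transitive relation $\sigma^\X$.

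It remains to check the hypothesis of Lemma~\ref{lem:transitive}. The reflexive points of $\sigma^\X$ form the set $B^\X$, where $B=\{\,\bar b\mid(\bar b,\bar b)\in\sigma\,\}$. We may assume that $B\ne\varnothing$. Then $B$ is a compatible relation, and Lemma~\ref{lem:product} applies to $\sigma\cap B^2$. It gives compatible quasi-orders $\qo_1,\dots,\qo_m$ such that, for $\bar u,\bar v\in B^\X$,
\[
(\bar u,\bar v)\in\sigma^\X\iff u_i\qo_i^\X v_i\text{ for all }i.
\]
Since $\X$ is separated, this quasi-order on $B^\X$ is Priestley. Lemma~\ref{lem:transitive} now gives $(\bar x,\bar y)\in\sigma^\X$.
\end{proof}

\begin{prop}\label{prop:continuous}
For each solution $\beta$ of $\X$ and each tuple $\bar z\in X^p$, with $p\ge1$, there is a continuous solution $\alpha$ such that $\alpha(\bar z)=\beta(\bar z)$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the structure on $M$ whose relations are the compatible relations of arity at most $k$ and, under separate names, the singletons. Extend $\nu$ in any way to a near-unanimity operation on $M$. The extension preserves these relations, since each coordinate of each relation lies in one sort. Let $w$ be given by Theorem~\ref{thm:BKW}, and put $m=p+k+w$.

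For a partition $\CP$, define a structure $I_\CP$ on the set of blocks. A compatible relation $r$ holds at the blocks of each tuple in $r^\X$, and the singleton $\{\beta(z_j)\}$ holds at the block of $z_j$. A homomorphism $I_\CP\to\Gamma$ gives a continuous map $\alpha\colon X\to M$ such that $\alpha(\bar z)=\beta(\bar z)$ and $\alpha(\bar x)\in R_\X(\bar x)$ for all tuples $\bar x$ of length at most $k$. By the Baker--Pixley Theorem, the same holds for tuples of every length, so $\alpha$ is a solution. We therefore suppose, for a contradiction, that no $I_\CP$ has a homomorphism to $\Gamma$.

Fix $\CP$ and take the structure $O$ and the homomorphism $O\to I_\CP$ supplied by Theorem~\ref{thm:BKW}. Regard the elements of $O$ as variables and the tuples in its relations as constraints. For each variable $v$, choose a point $q(v)$ in the block to which $v$ is mapped. Add new variables $\zeta_1,\dots,\zeta_p$ to every bag, and put $q(\zeta_j)=z_j$. Each singleton constraint has the form $v\in\{\beta(z_j)\}$, with $q(v)$ $\CP$-close to $z_j$. Replace it by the constraint $v=\zeta_j$, given by the equality relation on the sort of $z_j$. The new system has two properties:
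\begin{itemize}
\item each constraint has the form $\bar v\in r$, where $r$ is compatible and $q(\bar v)$ is $\CP$-close to a tuple in $r^\X$;
\item no assignment in $M$ that satisfies all constraints sends $\bar\zeta$ to $\beta(\bar z)$.
\end{itemize}

By repeating bags and adding trivial constraints on $\zeta_1$, we may assume that there are $t$ bags and $t$ constraints, with the $i$th constraint lying in the $i$th bag. List the $i$th bag, allowing repetitions, as an $m$-tuple $\bar v_i$ that begins with $\bar\zeta$ and continues with the variables of the $i$th constraint in order. Put $\bar v_{t+1}=\bar v_t$ and $\bar x_i=q(\bar v_i)$, and let $P_i$ be the product of the sorts of the entries of $\bar x_i$.

Let $\tau_i$ consist of the pairs $(\bar a,\bar a)$ such that $\bar a\in P_i$ satisfies the $i$th constraint in the designated places. Let $\sigma_i$ consist of the pairs in $P_i\times P_{i+1}$ that have equal entries wherever $(\bar v_i,\bar v_{i+1})$ has equal entries. Both relations belong to $\CS_m$. We have $(\bar x_i,\bar x_{i+1})\in\sigma_i^\X$ and, by the first property, $(\bar x_i,\bar x_i)$ is $\CP$-close to a pair in $\tau_i^\X$. So there is a $\CP$-chain from $\bar x_1$ to $\bar x_{t+1}$ that follows $\tau_1\sigma_1\dots\tau_t\sigma_t$.

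Call a member of $\CS_m$ \emph{forbidding} if it has no pair whose first tuple begins with $\beta(\bar z)$. The bags containing any one variable are consecutive, so the tuples that witness a pair in the product $\tau_1\cdot\sigma_1\cdots\tau_t\cdot\sigma_t$ combine into an assignment satisfying all constraints. By the second property, this product is forbidding.

Thus, for each $\CP$, there is a $\CP$-chain that starts at a tuple beginning with $\bar z$ and follows a word with forbidding product. As $\CS_m$ is finite, one forbidding relation $\sigma$ serves for all $\CP$. By compactness, one pair of endpoints $(\bar x,\bar y)$, with $\bar x$ beginning with $\bar z$, serves for all $\CP$. Lemma~\ref{lem:chains} gives $(\bar x,\bar y)\in\sigma^\X$. Hence $(\beta(\bar x),\beta(\bar y))\in\sigma$, contradicting the fact that $\sigma$ is forbidding.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:axioms}(1)}]
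Let $\X=\D(\A)$. This is a Boolean model. Let $\qo$ be a compatible quasi-order on $\B$ and let $x,y\in B^\X$. Evaluations are solutions, so $x$ and $y$ map $A$ into $B$. If $x(a)\qo y(a)$ for all $a\in A$, then the dual of $(x,y)\colon\A\to{\qo}$ shows that $x\qo^\X y$, by Lemma~\ref{lem:derived}(1). Otherwise, choose $a$ with $x(a)\not\qo y(a)$. Then $\{\,z\in B^\X\mid x(a)\qo z(a)\,\}$ is a clopen up-set that contains $x$ but not $y$. So $\X$ is separated.

Conversely, let $\X$ be a separated Boolean model. Finite models are duals by assumption, so we may assume that $X\ne\varnothing$. By Proposition~\ref{prop:continuous}, the continuous solutions form an algebra $\A\in\CA$ whose projection at each tuple $\bar x$ is $R_\X(\bar x)$. As $\X$ is a model, the evaluation map $\X\to\D(\A)$ is therefore a continuous embedding. We show that it is surjective.

Let $g\in\D(\A)$. Then $\ker g$ is a finite intersection of congruences with subdirectly irreducible quotients. By J\'onsson's Lemma~\cite[Lemma~3.1]{Jon}, each of them contains the congruence induced on $\A$ by an ultrafilter on $X$. The members of $\A$ are continuous, so the latter congruence is the kernel of evaluation at the limit of the ultrafilter. Hence there are a tuple $\bar x$ and a homomorphism $h\in\D(R_\X(\bar x))$ such that $g(\alpha)=h(\alpha(\bar x))$ for all $\alpha\in A$. By Lemma~\ref{lem:derived}(2), the map $g$ is evaluation at $h^\X(\bar x)$.
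\end{proof}

\section{The proof that finitely many Horn sentences suffice}\label{sec:horn}

In this section $\MT$ has finite type. Choose $n\ge\max\{k+1,|M|\}$ that bounds the arities of the relations and graphs in $\MT$. Choose $d\ge n$ such that $|\D(r)|\le d$ for all compatible relations $r$ of arity at most $n$. Call a structure \emph{small} if it is generated by at most $2d$ points. The following proposition uses the familiar passage from local to global consistency under near unanimity; compare Bergman~\cite{Ber}.

\begin{prop}\label{prop:local}
Assume that $e_r$ is an isomorphism for each compatible relation $r$ of arity at most $n$, and that $\varepsilon_\Y$ is an isomorphism for each small model $\Y$.
\begin{enumerate}[\normalfont(1)]
\item If every small substructure of a structure $\X$ is a model, then $\X$ is a model.
\item The alter ego $\MT$ yields a full duality at the finite level.
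\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $X\ne\varnothing$. We treat finite subsets of $X$ as tuples. For each $F\subseteq X$ with $1\le|F|\le n$, choose a substructure $\Y_F\supseteq F$ with at most $d$ generators such that $R(F):=R_{\Y_F}(F)$ is minimal.

Let $\Y\supseteq\Y_F$ be a small substructure and put $r=R_\Y(F)\subseteq R(F)$. As in the proof of Lemma~\ref{lem:derived}, there is a structure-preserving map $\D(r)\to\Y$ that sends the projections to the points of $F$. Its image generates a substructure $\Y'$, with at most $d$ generators, such that $R_{\Y'}(F)\subseteq r$. Minimality gives $r=R(F)$. For $\varnothing\ne F'\subseteq F$, we may apply this to the substructure generated by $Y_F\cup Y_{F'}$. We find that $R(F')$ is the projection of $R(F)$.

Call a map $\alpha$ on a subset of $X$ \emph{admissible} if $\alpha\rest F\in R(F)$ for each non-empty subset $F$ of its domain with $|F|\le k$. We claim that an admissible map with finite domain $U$ extends admissibly to any further point $y$. If $|U|\le k$, we extend it to a member of $R(U\cup\{y\})$. Otherwise, choose distinct $u_0,\dots,u_k\in U$. By induction, the restriction of $\alpha$ to $U\setminus\{u_i\}$ has an admissible extension $\alpha_i$ to $y$. Put $\alpha(y)=\nu(\alpha_0(y),\dots,\alpha_k(y))$. If $y\in F\subseteq U\cup\{y\}$ and $|F|\le k$, then each $\alpha_i\rest{F\setminus\{u_i\}}$ extends to some $\beta_i\in R(F)$, and $\alpha\rest F=\nu(\beta_0,\dots,\beta_k)\in R(F)$. This proves the claim.

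By compactness, each member of each $R(F)$ extends to an admissible map on $X$. By the Baker--Pixley Theorem, such a map restricts to a member of $R(F')$ whenever $1\le|F'|\le n$, and so is a solution. Thus $\X$ and the model $\Y_F$ have the same restrictions of solutions to $F$. It follows that solutions of $\X$ exist, separate points, and together reflect the relations and the domains of the partial operations. Hence $\X$ is a model.

(2) By Lemma~\ref{lem:test}, we need only show that $\varepsilon_\X$ is surjective for each non-empty finite model $\X$. Let $g\in\D\E(\X)$. By Corollary~\ref{cor:kernel} and the proof of (1), there are a set $F$ and a homomorphism $h\in\D(R(F))$ such that $g(\alpha)=h(\alpha\rest F)$ for all $\alpha$. The homomorphism $\beta\mapsto h(\beta\rest F)$ on $\E(\Y_F)$ is evaluation at some $y\in Y_F$. Hence $g=\varepsilon_\X(y)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:axioms}(2)}]
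Let $t\ge2d$ bound the sizes of the small models. Consider the universal Horn sentences true in $\MT$ that have at most $t+1$ variables and use only atomic formulas of the forms
\[
x=y,\qquad r(\bar x),\qquad h(\bar x)=y,\qquad h(\bar x)=h(\bar x).
\]
Up to equivalence, there are finitely many. Assume that $\X$ satisfies them. Each set of at most $t+1$ points of $\X$ then maps into a non-zero power of $\MT$ in a way that preserves and reflects these formulas.

Suppose that a small substructure of $\X$ has more than $t$ points. We can list $t+1$ of them so that each is a generator or is obtained from earlier ones by a (partial) operation. Their images are $t+1$ distinct points of a small model, which is impossible. So every small substructure has at most $t$ points and is therefore a model. Now apply Proposition~\ref{prop:local}(1).
\end{proof}

\section{Proving the criterion for standardness}\label{sec:stdproof}

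Assume that $\MT$ yields a full duality. In Theorem~\ref{thm:standard}, the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:standard}: (iv) implies (i)}]
Let $\X$ be a Boolean model and let $\B$ be a subalgebra of a sort. By (a), each compatible quasi-order on $\B$ is a congruence $\delta$. The relation $\delta^\X$ is then a closed equivalence relation on $B^\X$, and it is Priestley if the compact Hausdorff space $B^\X/\delta^\X$ is totally disconnected. By Theorem~\ref{thm:axioms}, it is enough to prove that this is always so. We use downward induction in $\Con(\B)$, the case $\delta=B^2$ being trivial.

Let $\theta$ cover $\delta$. By induction, each connected subset of $B^\X/\delta^\X$ lies in $C/\delta^\X$ for some block $C$ of $\theta^\X$. Fix $c\in C$. For each $g\in\D(\theta)$ that factors through the natural map $\theta\to\B[\delta,\theta]$, Lemma~\ref{lem:derived} gives a continuous map $x\mapsto g^\X(x,c)$ from $C$ to $X$. By (b), points $x,y\in C$ have the same image under all of these maps if and only if $(\alpha(x),\alpha(y))\in\delta$ for all solutions $\alpha$, that is, $(x,y)\in\delta^\X$. So $C/\delta^\X$ embeds into a power of $X$ and is totally disconnected.
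\end{proof}

For the remaining implication we put two topologies on one structure, a way of ruling out first-order axioms that is used in~\cite{CDJP}. We begin by giving the two possible failures of (iv) a common form.

\begin{lem}\label{lem:bad}
If {\normalfont(iv)} fails, then there are a subalgebra $\B$ of a sort, a compatible quasi-order $\qo$ on $\B$ and a congruence $\theta\supsetneq{\qo}$ with the following property:
\begin{enumerate}
\item[$(\dagger)$] if $g\in\D(\theta)$ satisfies $g(a,c)=g(b,c)$ whenever $a\qo b\mathrel\theta c$, then $g(a,c)=g(b,c)$ whenever $a\mathrel\theta b\mathrel\theta c$.
\end{enumerate}
\end{lem}

\begin{proof}
If some $\qo$ is not symmetric, let $\theta$ be the equivalence relation that it generates. If (b) fails for $\delta$ and $\theta$, let $\qo$ be $\delta$. In this case, suppose that $g$ violates $(\dagger)$, and let $\theta_1,\theta_2$ be given by Corollary~\ref{cor:kernel}. Then $\delta\subseteq\theta_1$ and $\theta\nsubseteq\theta_1$, so $\theta_1\cap\theta=\delta$. Thus $g$ and $\rho_2$ induce an embedding of $\B[\delta,\theta]$ into a product of two sorts, a contradiction.
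\end{proof}

Fix such $\B$, $\qo$ and $\theta$. Let $\A\le\B^S$ consist of all maps $u$ whose values lie in a single block of $\theta$ and that satisfy $u(s)\qo u(t)$ for each gap $(s,t)$. No continuity is required. Let $\X$ be the substructure of $\D(\A)$ formed by the homomorphisms that factor through finitely many coordinates.

Put $n=|M|$. For $\bar s\in S^n$, write $A(\bar s)=\{\,u(\bar s)\mid u\in A\,\}$, and similarly for tuples of other lengths. A \emph{presentation} is a triple $(r,g,\bar s)$, where $r$ is a subuniverse of $\B^n$ containing $A(\bar s)$ and $g\in\D(r)$. It presents the point $u\mapsto g(u(\bar s))$ of $X$. By Corollary~\ref{cor:kernel}, every point of $X$ has a presentation.

Call a Boolean topology on the set $S$ \emph{suitable} if the gaps together with the diagonal form a closed subset of $S^2$. Given such a topology, we regard the set of presentations as a subspace of finitely many copies of $S^n$, indexed by the pairs $(r,g)$, and give $X$ the quotient topology.

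\begin{lem}\label{lem:Boolean}
Each suitable topology on $S$ makes $\X$ a Boolean model.
\end{lem}

\begin{proof}
A tuple $\bar b$ belongs to $A(\bar s)$ if and only if its entries lie in one block of $\theta$, with $b_i=b_j$ whenever $s_i=s_j$, and $b_i\qo b_j$ whenever $(s_i,s_j)$ is a gap. By suitability, $A(\bar s)\subseteq A(\bar t)$ for all $\bar t$ near $\bar s$. So, for any relation $r$ of any arity, the set $\{\,\bar s\mid A(\bar s)\subseteq r\,\}$ is closed.

It follows that the space of presentations is compact. It also follows that the tuples of presentations whose points satisfy a given compatible relation pointwise form a closed set. Applying this to equality, we see that $X$ is compact and Hausdorff. Applying it to the relations and graphs of $\MT$, we see that these are closed in $\X$. The sorts are clearly clopen, so it remains to prove that $X$ is totally disconnected.

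For $x\in X$, let $\supp(x)$ be the set of $s\in S$ for which there exist $u,v\in A$ that differ only at $s$ and satisfy $u(s)\qo v(s)$ and $x(u)\ne x(v)$. Let $(r,g,\bar s)$ present $x$, and let $\theta_1,\dots,\theta_n$ be the congruences on $\B$ given for $g$ by Corollary~\ref{cor:kernel}. Then
\[
x(u)=x(v)\iff(u(s_i),v(s_i))\in\theta_i\text{ for all }i.\tag{$**$}
\]
For any $s\in S$ and $a\qo b$, there are $u,v\in A$ that agree away from $s$ and have $u(s)=a$ and $v(s)=b$. Indeed, we may take $u$ to be constant if $s$ is the right end of a gap, and $v$ to be constant otherwise. Hence
\[
\supp(x)=\{\,s_i\mid{\qo}\nsubseteq\theta_i\,\}.
\]
The indices $i$ that occur here depend only on $(r,g)$. So, for each clopen $W\subseteq S$, the set $\{\,x\mid\supp(x)\cap W\ne\varnothing\,\}$ is clopen. Thus $\supp$ is constant on each connected subset of $X$.

We finish by showing that $x$ factors through $\supp(x)\cup\{0\}$, so that only finitely many points have a given support. Let $u,v\in A$ agree on this set and fix $i$. We must show that $(u(s_i),v(s_i))\in\theta_i$. We may assume that $s_i\notin\supp(x)$, so that ${\qo}\subseteq\theta_i$. Let $K$ be the set of ends of the gap containing $s_i$, or $\{s_i\}$ if there is no such gap.

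If some $t\in K$ lies in $\supp(x)$, then $u(s_i)$ and $v(s_i)$ are both comparable with $u(t)=v(t)$, and we are done. Otherwise, for $(a,c)\in\theta$, let $h(a,c)$ be the value of $x$ at the map that equals $a$ on $K$ and $c$ elsewhere. By $(**)$, the homomorphism $h\in\D(\theta)$ satisfies the hypothesis of $(\dagger)$. The conclusion of $(\dagger)$, together with $(**)$, gives $\theta\subseteq\theta_i$. Since $u(0)=v(0)$, we have $(u(s_i),v(s_i))\in\theta$, as required.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:standard}: (iii) implies (iv)}]
Assume that (iv) fails and construct $\X$ as above.

First give $S$ its usual topology. The map sending $s$ to the projection $\pi_s\in X$ is continuous. Since $X$ contains every homomorphism that factors through finitely many coordinates, Lemma~\ref{lem:derived}(1) shows that $\pi_s\in B^\X$ for all $s$, and that $\pi_s\qo^\X\pi_t$ for each gap $(s,t)$. But evaluations at members of $A$ are solutions, so $R_\X(\pi_0,\pi_1)\supseteq\theta$, and $\pi_0\qo^\X\pi_1$ fails. By Lemma~\ref{lem:gaps}, the Boolean model $\X$ is not separated. Hence $\X\notin\CX$.

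Now topologise $S$ as the one-point compactification of the discrete space $S\setminus\{0\}$, with $0$ as the point at infinity. This topology is suitable because the gaps are pairwise disjoint. Let $\A_c$ be the algebra of continuous members of $\A$. Every $u\in A$ agrees on any given finite set with a member of $A_c$: enlarge the set so that it contains $0$ and both ends of each gap that it meets, and use the value $u(0)$ elsewhere. So restriction is an embedding of $\X$ into $\D(\A_c)$. It is continuous, because $g(u(\bar s))$ is continuous in $\bar s$ for each $u\in A_c$. With this topology, then, $\X\in\CX$. Hence (iii) fails.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:variety}}]
Condition (b) is automatic in a variety. By the term characterisation of Hagemann and Mitschke~\cite{HM}, in an $n$-permutable variety every quasi-order preserved by the operations is symmetric. Conversely, the required terms exist if the least such quasi-order on the free algebra $\mathbf F(x,y)$ that contains $(x,y)$ also contains $(y,x)$. This free algebra is a finite subdirect product of subalgebras of sorts, so Lemma~\ref{lem:product} shows that (a) implies $n$-permutability for some $n$.
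\end{proof}

\section{Proving the criteria for full and strong dualities}\label{sec:fullproof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:full}: sufficiency}]
Assume that $\MT$ yields a full duality at the finite level and satisfies (G). Let $\X$ be a closed substructure of $\MT^I$. We show that $\X$ is separated.

Let $\qo$ be a compatible quasi-order on $\B$ and let $x,y\in B^\X$. The coordinate projections are continuous solutions. If $x(i)\not\qo y(i)$ for some $i\in I$, then this coordinate gives a clopen up-set that contains $x$ but not $y$. Otherwise, pointwise application to $(x,y)$ defines a structure-preserving map $\varphi\colon\D(\qo)\to\MT^I$. For $g\in\D(\B)$, it sends $g\circ\rho_1$ and $g\circ\rho_2$ to the points $g^\X(x)$ and $g^\X(y)$ of $X$. By (G), the image of $\varphi$ lies in $X$. So $x\qo^\X y$, by Lemma~\ref{lem:derived}(1).

Thus $\X$ is separated, and the proof of Theorem~\ref{thm:axioms}(1) shows that $\varepsilon_\X$ is an isomorphism. For arbitrary $\A\in\CA$, the proof of Lemma~\ref{lem:test} shows that each $\alpha\in\E\D(\A)$ agrees with an evaluation on any $k$ points. So $e_\A$ is an isomorphism, by the following well-known form of the Baker--Pixley Theorem.
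\end{proof}

\begin{lem}\label{lem:interpolate}
Let $\X\in\CX$ and let $\A_0$ be a subalgebra of $\E(\X)$. If $\alpha\in\E(\X)$ agrees with a member of $A_0$ on each $k$-tuple, then $\alpha\in A_0$.
\end{lem}

\begin{proof}
We may assume that $X\ne\varnothing$. By compactness of $X^k$, finitely many members $\beta_1,\dots,\beta_l$ of $A_0$ suffice. Choose a finite set $F$ that meets each non-empty fibre of $(\alpha,\beta_1,\dots,\beta_l)$. By the Baker--Pixley Theorem, $\alpha$ agrees on $F$, and hence on $X$, with a term in $\beta_1,\dots,\beta_l$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:full}: necessity}]
Assume that $\MT$ yields a full duality, and let $\qo$ be a compatible quasi-order on $\B$.

A \emph{marked chain} is a finite non-empty chain $F$ in which some pairwise disjoint covering pairs are marked. Let $\A_F$ be the algebra of order-preserving maps $F\to(B,\qo)$. Let $\Y(F)$ be the substructure of $\D(\A_F)$ generated by the homomorphisms that factor through one point or through one marked pair. Condition (G) says that $\Y(F)=\D(\A_F)$ when $F$ is the unmarked two-element chain.

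Call an order-preserving map $f\colon F\to F'$ \emph{good} if it sends each marked pair to a marked pair or to a single point. It induces a morphism $f_*\colon\D(\A_F)\to\D(\A_{F'})$, given by $f_*(y)(u)=y(u\circ f)$. This morphism sends generators to generators, and so maps $\Y(F)$ into $\Y(F')$.

Regard each finite non-empty subset of $S$ as a marked chain whose marked pairs are the gaps that it contains. If $F\subseteq F'$, then the inclusion is good. There is also a good retraction $F'\to F$. To see this, let $s<t$ be consecutive in $F$. If $(s,t)$ is a gap, then no point lies between them. Otherwise, as gaps are disjoint, some covering pair of $F'\cap[s,t]$ is unmarked; send the points on its two sides to $s$ and $t$, respectively. Points outside $[\min F,\max F]$ go to the nearer end.

Let $\A$ be the algebra of continuous order-preserving maps $S\to(B,\qo)$, where $S$ has its usual topology and order. Each restriction $\A\to\A_F$ is surjective, so we may identify $\D(\A_F)$ with a substructure of $\D(\A)$. Let $\X$ be the directed union of the substructures $\Y(F)$. The retractions show that
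\[
X\cap\D(\A_F)=Y(F)\quad\text{for each finite non-empty }F\subseteq S.\tag{$\ddagger$}
\]

We claim that $X$ is closed. Fix a marked chain $F$ and a point $y\in Y(F)$. The order-preserving maps $f\colon F\to S$ that send marked pairs to gaps or to single points form a closed subset of $S^F$. Each such $f$ gives a point $u\mapsto y(u\circ f)$ of $X$, and this point depends continuously on $f$. We thus obtain a compact subset of $X$. By Corollary~\ref{cor:kernel} and $(\ddagger)$, the finitely many subsets obtained from marked chains of size at most $|M|$ cover $X$. This proves the claim.

Hence $\X\in\CX$, and $\X$ is separated by Theorem~\ref{thm:axioms}. The map $s\mapsto\pi_s$ is continuous. By Lemma~\ref{lem:derived}(1), it takes values in $B^\X$ and sends gaps into $\qo^\X$. Lemma~\ref{lem:gaps} gives $\pi_0\qo^\X\pi_1$. By Lemma~\ref{lem:derived}(2), the set $X$ contains $g\circ(\pi_0,\pi_1)$ for every $g\in\D(\qo)$. Now $(\ddagger)$, with $F=\{0,1\}$, gives (G).
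\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:strong}}]
Assume that $\MT$ yields a full duality that is not strong. Then there are structures $\X\le\X'$ in $\CX$ and a morphism $\alpha\in\E(\X)$ that is not the restriction of a member of $\E(\X')$. By Lemma~\ref{lem:interpolate}, there is a $k$-tuple in $X$ on which $\alpha$ agrees with no member of $\E(\X')$. Let $\Y$ be the substructure generated by this tuple. Then $\C=\E(\Y)$ is isomorphic to a compatible $k$-ary relation, and the restrictions of members of $\E(\X')$ form a proper subalgebra $\C_0$.

Since $\varepsilon_\Y$ is an isomorphism and $\varepsilon_{\X'}$ is an embedding, restriction is an embedding $\D(\C)\to\D(\C_0)$. Let $w\colon\C_0\to r$ satisfy the hypothesis of (D2). Then $\D(w)$ factors through this embedding. By Lemma~\ref{lem:derived}(1), the extensions of the maps $\rho_i\circ w$ together map $\C$ into $r$. This proves (D2).

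Now let $u$ and $v$ satisfy the hypothesis of (D1), and put $w=(u,v)\rest{C_0}\colon\C_0\to{\qo}$. The map $\D(w)$ sends the generators listed in (G) into the image of $\D(\C)$, which is a substructure. By Theorem~\ref{thm:full}, it sends all of $\D(\qo)$ there. So $w$ extends to a homomorphism $\C\to{\qo}$, by (D2). As restriction is injective on $\D(\C)$, this extension is $(u,v)$. Hence (D1) holds and $\C_0$ is dense.

Conversely, let $\C_0$ be a proper dense subalgebra of a compatible relation $\C$. Call a compatible relation $s\le\mathbf M_1\times\dots\times\mathbf M_j$ \emph{stable} if each homomorphism $\C\to\mathbf M_1\times\dots\times\mathbf M_j$ that maps $C_0$ into $s$ maps $C$ into $s$. Let $\MT$ have as its relations all stable relations, as its partial operations all homomorphisms from stable relations to sorts, and as its nullary operations all one-element subalgebras of sorts. By (D1), equality on each sort is stable. It follows that the graphs of all of these operations are stable.

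For a compatible relation $r$ of arity at most $k$, put
\[
\widehat r=\{\,(g(\bar a))_{g\in\D(r)}\mid\bar a\in r\,\}.
\]
By (D2) and the stability of equality, $\widehat r$ is stable. A morphism $\D(r)\to\MT$ preserves $\widehat r$, and so is an evaluation. By Lemma~\ref{lem:test}, the map $e_\A$ is an isomorphism for each finite $\A$.

Let $\Y$ be a non-empty finite model, enumerated as $\bar y$. The relation $s=R_\Y(\bar y)$ is a copy of $\E(\Y)$. It is defined by conditions each of which requires some list of coordinates to lie in a stable relation, so it is stable. Hence each $g\in\D(s)$ is a partial operation of $\MT$ defined at $\bar y$, and $g$ corresponds to evaluation at the point $g(\bar y)\in Y$. So $\varepsilon_\Y$ is surjective. If the empty structure is a model, then no sort has a one-element subalgebra and its double dual is also empty. Thus $\MT$ yields a full duality at the finite level.

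Let $\qo$ be a compatible quasi-order on $\B$. Since $\widehat B$ is stable, (D1) shows that the copy of $\qo$ inside $\widehat B\times\widehat B$ is stable. So each member of $\D(\qo)$ is the value of a partial operation of $\MT$ at the points $g\circ\rho_i$. Hence (G) holds, and the duality is full by Theorem~\ref{thm:full}.

Finally, by the definition of stability, restriction is an embedding $\D(\C)\to\D(\C_0)$. Every morphism $\D(\C_0)\to\MT$ is evaluation at an element of $C_0$. So evaluation at an element of $C\setminus C_0$ does not extend along this embedding, and the duality is not strong.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:decide}}]
Condition (iv) of Theorem~\ref{thm:standard}, condition (G) and the condition in Theorem~\ref{thm:strong} each involve a finite, computable collection of finite algebras, structures and maps. Fullness at the finite level is equivalent to the hypothesis of Proposition~\ref{prop:local}. This too is a finite check, since each small model embeds into a power of $\MT$ with exponent at most $|M|^{2d}$.
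\end{proof}

\end{document}
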